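# The sharp Markov property of Matérn fields and of Lévy's Brownian motion on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open sets $D\subset\mathbb R^n$, $n\ge2$, at which a Matérn field of integer order $m>n/2$ has the sharp Markov property are characterized geometrically. The property fails exactly when $\partial D$ contains a piece of a Lipschitz graph of class $H^{3/2}$ that is accessible by cones from $D$ and from its complement, and that supports a non-zero function from $H^{1/2}$. The condition does not depend on $m$, and it also applies to Lévy's Brownian motion in odd dimensions. For $n=2,3$ and all real orders, the closed sets whose sharp and germ $\sigma$-fields coincide are characterized by a test of Wiener type.

**Keywords.** Sharp Markov property, Whittle–Matérn fields, Lévy's Brownian motion, Sobolev spaces, Traces, Spectral synthesis.

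## 1. Introduction

A random field has the *sharp* Markov property at an open set $D$ if its values inside and outside $D$ are conditionally independent given its values on $\partial D$. The classical continuous isotropic Markov fields do not have this property even at a half-space. One has to condition on the larger *germ* $\sigma$-field of the boundary, which also records generalized normal derivatives of the field. On a sufficiently irregular boundary, however, the values of the field may already determine its germ. This leads to the problem of describing the sets at which the sharp Markov property holds, and those for which the two $\sigma$-fields coincide.

The germ Markov property was proved by McKean [9] for Lévy's Brownian motion in odd dimensions, and by Pitt [11] for Gaussian fields with a local reproducing kernel space, see also [14]. Dalang and Walsh [6] found a geometric description of the sharp Markov Jordan domains for the Brownian sheet. The isotropic problem was studied by Pitt and Robeva [12], see also [13], for the planar Bessel (Matérn) fields. Their necessary and sufficient condition for equality of the $\sigma$-fields is analytic, namely spectral synthesis in a Sobolev space. From it they deduced conditions for the Whittle field, which has the sharp Markov property at sufficiently irregular curves but not at smooth ones. In the theory of boundary value problems, Filonov [7] constructed a $C^{1,1/2}$ domain with $H^2\cap H^1_0=H^2_0$, and Costabel [5] constructed a $C^1$ domain with the analogous property for orders arbitrarily close to $3/2$. To our knowledge, a necessary and sufficient geometric condition has not been available, even for the Whittle field and Jordan domains.

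In this paper we give such a condition for all open sets, in all dimensions $n\geq 2$ and for all orders (Theorem 4.4 and Remark 3.4). No regularity or connectedness is assumed. We also describe the closed sets whose sharp and germ $\sigma$-fields coincide, for all real orders, when $n=2$ or $3$ (Theorem 5.2). This second question is not settled here for $n\ge4$.

Section 2 contains the tools from Sobolev spaces: a Lusin-type regularization (Lemma 2.3), an implicit function lemma (Lemma 2.4) and an extension procedure from a Lipschitz graph (Lemma 2.5). Section 3 reduces the sharp Markov property to a statement on extension by zero. The two characterizations are proved in Sections 4 and 5. The Appendix shows that the condition involving $H^{1/2}$ can be replaced neither by positive measure nor by non-empty interior.

## 2. Sobolev spaces, capacities and regularization

### 2.1. Notations

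Throughout, $n\ge2$, $z=(z',z_n)\in\mathbb R^{n-1}\times\mathbb R$, and balls $B(x,r)$ are open. The real Sobolev space $H^t(\mathbb R^d)$ has the norm $\|(1-\Delta)^{t/2}f\|_2$, and $H^t:=H^t(\mathbb R^n)$. For $t>n/2$ the elements of $H^t$ are taken continuous. Recall that $g\in L_2(\mathbb R^{n-1})$ belongs to $H^{1/2}(\mathbb R^{n-1})$ if and only if
$$\iint|g(y)-g(w)|^2|y-w|^{-n}\,dy\,dw<\infty .$$
In particular, this space is stable under truncation.

A *Lipschitz graph* is a set $\Gamma=\{z_n=\phi(z')\}$, in some Cartesian coordinates, with $\phi$ Lipschitz on $\mathbb R^{n-1}$. It is *of class $H^t$* if, in addition, $\phi\in H^t(\mathbb R^{n-1})$. We write $\hat y=(y,\phi(y))$. The trace operator $\gamma f(y)=f(\hat y)$ is continuous from $H^1$ to $H^{1/2}(\mathbb R^{n-1})$, and $\gamma f$ is determined by the restriction of $f$ to either side of $\Gamma$.

Let $\operatorname{cap}_\sigma$ be the Bessel capacity of $H^\sigma$, $\sigma>0$. The abbreviation $\sigma$-q.e. means outside a set of zero capacity. If $\sigma\le n/2$, a set $A$ is *$\sigma$-thin* at $x$ when
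$$\int_0^1 r^{2\sigma-n}\operatorname{cap}_\sigma(A\cap B(x,r))\,\frac{dr}{r}<\infty. \tag{2.1}$$
If $\sigma>n/2$, only the empty set has zero capacity, and we call $A$ $\sigma$-thin at $x$ when $x\notin\overline A$. The following facts can be found in [1, Chapters 2, 5, 6 and Theorem 10.1.1]. They are needed only for the results of Section 5.

**(P1)** For $f\in H^\sigma$, $\sigma$-q.e. point $x$ is a Lebesgue point; the Lebesgue value is denoted by $f^*(x)$. Convergence in $H^\sigma$ implies $\sigma$-q.e. convergence of these values along a subsequence. If $f^*\ge1$ $\sigma$-q.e. on $A$, then $\operatorname{cap}_\sigma A\le\|f\|^2_{H^\sigma}$.

**(P2)** A bounded open set $A$ has an equilibrium potential $w\in H^\sigma\cap L_\infty$, with $w\ge1$ a.e. on $A$ and $\|w\|^2_{H^\sigma}=\operatorname{cap}_\sigma A$.

**(P3)** For $f\in H^\sigma$, the set $\{f^*>f^*(x)+1\}$ is $\sigma$-thin at $x$ for $\sigma$-q.e. $x$. The points of a set at which that set is $\sigma$-thin have zero capacity.

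**(P4)** If $\sigma\le\frac12$, every $C^1$ hypersurface has zero capacity.

**(P5)** (Hedberg, Netrusov.) Let $K$ be closed. A function $u\in H^s$ belongs to the closure of $C_c^\infty(\mathbb R^n\setminus K)$ if and only if $(\partial^\alpha u)^*=0$ $(s-|\alpha|)$-q.e. on $K$ for all $|\alpha|<s$.

We fix an integer $N$ exceeding by more than $n$ all the Sobolev orders under consideration. On $\mathbb R^d$, $d=n$ or $n-1$, we fix $\eta\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,N$. Put
$$f_k=f*2^{kd}\eta(2^k\cdot),\qquad \delta_kf=f_k-f_{k-1},\qquad [f]_k(x)=\sum_{|\alpha|\le N}2^{-k|\alpha|}|\partial^\alpha f(x)|.$$
By the Leibniz rule, $[fg]_k\le C[f]_k[g]_k$. Constants $C$ do not depend on $k$, and $(c_k)$ denotes a square summable sequence. Both may change from line to line.

The *cut-off functions of a closed set* $F\neq\emptyset$ are functions $\chi_k\in C^\infty(\mathbb R^n)$ such that $0\le\chi_k\le1$, $[\chi_k]_k\le C$, and
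$$\chi_k(z)=1\ \text{ if }\operatorname{dist}(z,F)\le2^{-k},\qquad \chi_k(z)=0\ \text{ if }\operatorname{dist}(z,F)\ge2^{1-k}.$$

### 2.2. Regularization near closed sets and Lipschitz graphs

We start with a standard description of $H^t$.

**LEMMA 2.1.** *Let $0<t<N$.*

*(i) If $f\in H^t(\mathbb R^d)$, then $2^{-k|\alpha|}\|\partial^\alpha\delta_kf\|_2\le2^{-kt}c_k$, $k\ge1$, for each multi-index $\alpha$.*

*(ii) If smooth functions $h^k$, $k\geq 0$, satisfy $\|[h^k]_k\|_2\le2^{-kt}c_k$, then $\sum_k h^k$ converges in $H^t(\mathbb R^d)$.*

*Proof.* The Fourier multiplier of $2^{-k|\alpha|}\partial^\alpha\delta_k$ is bounded by $C\min(1,|2^{-k}\xi|^N)$, and $\sum_k2^{2kt}\min(1,|2^{-k}\xi|^{2N})\le C|\xi|^{2t}$. This gives (i). For (ii), the Cauchy–Schwarz inequality and the estimate $\sum_{k\ge0}2^{-2kt}(1+2^{-k}|\xi|)^{-2N}\le C(1+|\xi|)^{-2t}$ give
$$\Big\|\sum h^k\Big\|_{H^t}^2\le C\sum2^{2kt}\|[h^k]_k\|_2^2$$
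for every finite sum. ∎

**DEFINITION 2.2.** Let $u\in H^s$, $s>n/2$, and let $j$ be an integer, $1\le j<s$. A closed set $F\ne\emptyset$ is *$j$-regular* for $u$ if there is $\tilde u\in H^s\cap C^j(\mathbb R^n)$ such that $\partial^\alpha u_k\to\partial^\alpha\tilde u$ pointwise on $F$ for $|\alpha|\le j$, and
$$|u(z)-\tilde u(z)|\le\omega(d)\,d^{\,j}\qquad\text{if } d=\operatorname{dist}(z,F)\le1, \tag{2.2}$$
where $\omega$ is bounded and $\omega(d)\to0$ as $d\to0$.

The next statement is a variant of the Lusin-type theorems of Michael and Ziemer [10] and of Bojarski, Hajłasz and Strzelecki [4]. We need the approximation to remain in $H^s$, and in part (ii) we need the good set to consist of whole lines.

**LEMMA 2.3.** *Let $u,s,j$ be as in Definition 2.2 and $\sigma=s-j$.*

*(i) There is a lower semicontinuous $W:\mathbb R^n\to[0,\infty]$ such that $W\in H^\sigma$, $W=W^*$ $\sigma$-q.e., and $\{W\le M\}$ is $j$-regular for $u$ for every $M>0$.*

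*(ii) If $\sigma>\frac12$, there is a lower semicontinuous $W:\mathbb R^{n-1}\to[0,\infty]$ such that $W\in H^{\sigma-1/2}(\mathbb R^{n-1})$ and $\{W\le M\}\times\mathbb R$ is $j$-regular for $u$ for every $M>0$.*

*Proof.* (i) For $k\ge1$ put
$$a_k(z)=2^{kj}\Big(\sum_{|\alpha|\le j}2^{-k|\alpha|}|\partial^\alpha\delta_ku(z)|+\sum_{l>k}|\delta_lu(z)|\Big),\qquad b_k(y)=\sup_{|z-y|<4\cdot2^{-k}}a_k(z).$$
The Sobolev inequality on balls of radius $2^{-l}$ gives
$$b_k(y)\le C2^{kj}\sum_{l\ge k}2^{ln/2}\,\|[\delta_lu]_l\|_{L_2(B(y,5\cdot2^{-k}))}.$$
We take the $L_2$ norm in $y$ and use Lemma 2.1(i). Since $s>n/2$,
$$\|b_k\|_2\le C2^{kj}2^{-kn/2}\sum_{l\ge k}2^{l(n/2-s)}c_l=C2^{-k\sigma}\sum_{l\ge k}2^{-(l-k)(s-n/2)}c_l\le2^{-k\sigma}c_k. \tag{2.3}$$
Let $w^k$ be the convolution of $b_k$ with a standard non-negative mollifier of radius $2^{-k}$. Then $\|[w^k]_k\|_2\le2^{-k\sigma}c_k$, and $a_k(z)\le w^k(y)$ whenever $|z-y|\le2^{1-k}$. Choose $0<\lambda_k\uparrow\infty$ such that $(\lambda_kc_k)$ is still square summable, and set $W=\sum_k\lambda_kw^k$. This function is lower semicontinuous. By Lemma 2.1(ii) and (P1), $W\in H^\sigma$ and $W=W^*$ $\sigma$-q.e.

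The set $F=\{W\le M\}$ is closed and non-empty, and
$$\sum_{k\ge k_0}w^k\le M/\lambda_{k_0}\quad\text{on }F. \tag{2.4}$$
With the cut-off functions of $F$, define
$$\tilde u=u_0+\sum_{k\ge1}\chi_k\,\delta_ku .$$
By Lemma 2.1, $\tilde u\in H^s$. Let $y$ be a point of $F$ nearest to $z$. If $z\in\operatorname{supp}\chi_k$ and $|\alpha|\le j$, then $|\partial^\alpha(\chi_k\delta_ku)(z)|\le Ca_k(z)\le Cw^k(y)$. By (2.4), the series converges uniformly together with its derivatives of order at most $j$. Its $k$-th partial sum equals $u_k$ near $F$, so $\partial^\alpha u_k\to\partial^\alpha\tilde u$ on $F$. Finally, if $2^{-k}<d=|z-y|\le2^{1-k}$, then $\chi_l(z)=1$ for $l<k$, and
$$|u(z)-\tilde u(z)|\le\sum_{l\ge k}|\delta_lu(z)|\le2^{-kj}a_k(z)\le d^{\,j}M/\lambda_k .$$

(ii) For $y\in\mathbb R^{n-1}$ take instead $b_k(y)=\sup\{a_k(z):|z'-y|<4\cdot2^{-k}\}$. The balls $B(y,5\cdot 2^{-k})$ become vertical cylinders, and the factor $2^{-kn/2}$ in (2.3) becomes $2^{-k(n-1)/2}$. Hence $\|b_k\|_{L_2(\mathbb R^{n-1})}\le2^{-k(\sigma-1/2)}c_k$. Define $w^k$ and $W$ on $\mathbb R^{n-1}$ as before. Regarded as functions on $\mathbb R^n$ independent of $z_n$, they satisfy the same pointwise inequalities, and the second paragraph applies unchanged. ∎

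**LEMMA 2.4.** *Let $\rho\in H^t\cap C^1(\mathbb R^n)$, $t>1$, $\rho(x)=0$ and $\partial_n\rho(x)\ne0$. Then $x$ has an arbitrarily small neighbourhood $Z=B'\times J$, with $B'$ a ball and $J$ an open interval, in which $|\partial_n\rho|\ge c>0$ and*
$$\{\rho=0\}\cap Z=\{\hat y:y\in B'\}\quad\text{for some }\phi\in C_c^1(\mathbb R^{n-1})\cap H^{t-1/2}(\mathbb R^{n-1}).$$

*Proof.* We may assume $\partial_n\rho(x)>0$. Take a small closed cylinder $\overline{B''}\times\overline J$ about $x$ on which $\partial_n\rho\ge2c$, with $\rho>0$ on the top and $\rho<0$ on the bottom. For $k\ge k_0$ the functions $\rho_k$ have the same properties, with $c$ in place of $2c$. The zero sets of $\rho_k$ in the cylinder are graphs of smooth functions $\phi^k$. These converge uniformly to the $C^1$ function whose graph is the zero set of $\rho$.

On the cylinder $|\partial^\alpha\rho_k|\le C_\alpha2^{k(|\alpha|-1)}$ for $|\alpha|\ge1$, and implicit differentiation gives the same bounds for $\phi^k$. For $k>k_0$,
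$$(\phi^{k-1}-\phi^k)(y)\int_0^1\partial_n\rho_k\big(y,\phi^k+\tau(\phi^{k-1}-\phi^k)\big)\,d\tau=\delta_k\rho(y,\phi^{k-1}(y)).$$
The integral is at least $c$, and its bracket $[\,\cdot\,]_k$ is bounded. Therefore $[\phi^k-\phi^{k-1}]_k(y)\le C\sup_{z_n}[\delta_k\rho]_k(y,z_n)$. The inequality $\int\sup_{z_n}|f(y,z_n)|^2dy\le2\|f\|_2\|\partial_nf\|_2$ and Lemma 2.1(i) now give
$$\|[\phi^k-\phi^{k-1}]_k\|_{L_2(B'')}\le2^{-k(t-1/2)}c_k .$$
It remains to multiply by a function from $C_c^\infty(B'')$ equal to $1$ on a smaller ball $B'\ni x'$ and to apply Lemma 2.1(ii). ∎

**LEMMA 2.5.** *Let $\Gamma$ be a Lipschitz graph, $\Pi_k=\{z:\operatorname{dist}(z,\Gamma)\le2^{1-k}\}$ and $s>n/2$. Let functions $U^k\in C^\infty(\mathbb R^n)$, $k\ge k_0$, vanish for $z'$ outside a fixed bounded set, tend to zero pointwise on $\Gamma$, and satisfy*
$$\|[U^k-U^{k-1}]_k\|_{L_2(\Pi_k)}\le2^{-ks}c_k,\qquad k>k_0. \tag{2.5}$$
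*Then there are smooth functions $u^k$, equal to $U^k$ near $\Gamma$, that converge in $H^s$ to a compactly supported function $u$. If $u(z)\ne0$, then for some $k\ge k_0$,*
$$U^k(z)\ne0\quad\text{and}\quad2^{-k-1}<\operatorname{dist}(z,\Gamma)<2^{1-k}. \tag{2.6}$$

*Proof.* With the cut-off functions of $\Gamma$, put
$$u^k=\chi_{k_0}U^{k_0}+\sum_{l=k_0+1}^k\chi_l(U^l-U^{l-1})=\sum_{l=k_0}^{k-1}(\chi_l-\chi_{l+1})U^l+\chi_kU^k .$$
By the first expression and Lemma 2.1(ii), $u^k$ converges in $H^s$, and hence uniformly. The second expression shows that the limit vanishes on $\Gamma$ and gives (2.6). ∎

## 3. Gaussian fields and extension by zero

Let $X=\{X(x)\}_{x\in\mathbb R^n}$ be a centred Gaussian field with reproducing kernel Hilbert space $\mathcal H$. Let $\mathcal F(A)$ be the $\sigma$-field generated by $X(x)$, $x\in A$, and the null events.

**DEFINITION 3.1.** The field $X$ is *sharp Markov* at an open set $D$ if $\mathcal F(\overline D)$ and $\mathcal F(\mathbb R^n\setminus D)$ are conditionally independent given $\mathcal F(\partial D)$. The *germ $\sigma$-field* of a closed set $K$ is $\mathcal F^+(K)=\bigcap_{\varepsilon>0}\mathcal F(K_\varepsilon)$, where $K_\varepsilon$ is the $\varepsilon$-neighbourhood of $K$.

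The *Matérn field of order $s>n/2$* is the stationary field with spectral density proportional to $(1+|\xi|^2)^{-s}$. For it $\mathcal H=H^s$. The case $n=s=2$ is the Whittle field.

*Lévy's Brownian motion* has the covariance $\frac12(|x|+|z|-|x-z|)$. If $n=2m-1$, its increments have spectral density proportional to $|\xi|^{-2m}$. Then $\mathcal H$ consists of the functions $u$ with finite Hölder seminorm of exponent $\frac12$, $u(0)=0$ and $\nabla^mu\in L_2$, and the norm is a multiple of $\|\nabla^mu\|_2$.

**DEFINITION 3.2.** Let $m>n/2$ be an integer. We call $X$ a *local field of order $m$* in either of the following cases:

(a) $\mathcal H=H^m$ with an equivalent inner product $\sum_{|\alpha|,|\beta|\le m}\int a_{\alpha\beta}\,\partial^\alpha u\,\partial^\beta v\,dx$, where $a_{\alpha\beta}\in L_\infty(\mathbb R^n)$;

(b) $n=2m-1$ and $X$ is Lévy's Brownian motion.

Case (a) includes the Matérn fields of integer order. Note that always $m\ge2$. We relate the sharp Markov property to the following property of $D$:
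$$u\in H^m,\quad u=0\text{ on }\partial D\quad\Longrightarrow\quad 1_Du\in H^m. \tag{3.1}$$
The argument is the usual one, cf. [11, 12].

**LEMMA 3.3.** *Let $X$ be a local field of order $m$. If (3.1) holds, then $X$ is sharp Markov at $D$. If (3.1) fails for a compactly supported $u$ with $u(0)=0$, then $X$ is not sharp Markov at $D$.*

*Proof.* Identify the Gaussian space of $X$ with $\mathcal H$, and let $\mathcal L(A)$ be the closed span of $X(x)$, $x\in A$. Its orthogonal complement is $\mathcal I(A)=\{u\in\mathcal H:u|_A=0\}$. Put $\mathcal I_1=\mathcal I(\overline D)$ and $\mathcal I_2=\mathcal I(\mathbb R^n\setminus D)$.

For a Gaussian field, the conditional independence in Definition 3.1 means that $\mathcal L(\overline D)\ominus\mathcal L(\partial D)$ and $\mathcal L(\mathbb R^n\setminus D)\ominus\mathcal L(\partial D)$ are orthogonal. These spaces are the orthogonal complements of $\mathcal I_1$ and $\mathcal I_2$ in $\mathcal I(\partial D)$. Since $\mathcal I_1\cap\mathcal I_2=\{0\}$, the sharp Markov property is equivalent to
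$$\mathcal I_1\perp\mathcal I_2\quad\text{and}\quad\mathcal I(\partial D)=\mathcal I_1+\mathcal I_2. \tag{3.2}$$
The derivatives of order at most $m$ of a function from $H^m_{\rm loc}$ vanish a.e. on its zero set. Hence the first condition holds for local fields. The second says that $1_Du\in\mathcal H$ for all $u\in\mathcal I(\partial D)$. This proves the lemma in case (a), and its second claim in case (b).

Assume now (3.1) in case (b), and let $u\in\mathcal I(\partial D)$. Applying (3.1) to $\zeta u$, $\zeta\in C_c^\infty$, we get $1_Du\in H^m_{\rm loc}$, and then $\nabla^m(1_Du)=1_D\nabla^mu\in L_2$. Moreover, $1_Du$ vanishes at $0$ and has finite Hölder seminorm, since $u=0$ on $\partial D$. Thus $1_Du\in\mathcal H$. ∎

**REMARK 3.4.** As is well known, non-integer orders give nothing of interest. For non-integer $s$ and test functions $u,v$ with disjoint supports, $(u,v)_{H^s}$ is a non-zero multiple of $\int_0^\infty e^{-t}(e^{t\Delta}u,v)_{L_2}\,t^{-1-s}dt$. This does not vanish for non-zero $u,v\ge0$. By (3.2), the Matérn field of such an order is sharp Markov at $D$ only in the trivial cases when $D$ is empty or dense.

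## 4. The sharp Markov property on arbitrary open sets

### 4.1. Two-sided pieces of the boundary

**DEFINITION 4.1.** Let $\Gamma=\{z_n=\phi(z')\}$ be a Lipschitz graph and $E\subset\mathbb R^{n-1}$ a compact set. The set $\Sigma=\{\hat y:y\in E\}$ is a *two-sided piece* of $\partial D$ if there is a cone $\mathcal C=\{L|z'|<z_n<h\}$, $L,h>0$, such that
$$x+\mathcal C\subset D\quad\text{and}\quad(x-\mathcal C)\cap D=\emptyset\qquad\text{for all }x\in\Sigma. \tag{4.1}$$
The piece is *thick* if some non-zero $g\in H^{1/2}(\mathbb R^{n-1})$ vanishes a.e. outside $E$. It is *of class $H^{3/2}$* if $\Gamma$ is. Its *energy* is
$$\mathcal E(\Sigma)=\iint_{\Sigma\times\Sigma}\Big(|\nu(x)-\nu(z)|^2+\frac{|\nu(x)\cdot(x-z)|^2}{|x-z|^2}\Big)\frac{dS(x)\,dS(z)}{|x-z|^n},$$
where $\nu$ is the upward unit normal and $S$ is the $(n-1)$-dimensional Hausdorff measure.

Thickness is a classical notion. It means that removing $E$ decreases the $H^{1/2}(\mathbb R^{n-1})$-capacity of some open set [1, Section 11.3]. For $n=2$ it means that $E$ is not removable for holomorphic functions with finite Dirichlet integral, cf. [2]. Also for $n=2$, the class $H^{3/2}$ and energies of this kind are those that describe Weil–Petersson curves [3]. We will not use these facts.

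For a Lipschitz function $\phi$ and a.e. $y,w\in\mathbb R^{n-1}$, let
$$R(y,w)=\phi(w)-\phi(y)-\nabla\phi(y)\cdot(w-y),\qquad e(y,w)=|\nabla\phi(w)-\nabla\phi(y)|+\frac{|R(y,w)|}{|w-y|},$$
$$V_\phi(y)=\int_{\mathbb R^{n-1}}\frac{|\nabla\phi(w)-\nabla\phi(y)|^2}{|w-y|^n}\,dw .$$
Since $\nu=(-\nabla\phi,1)/\sqrt{1+|\nabla\phi|^2}$, the energy $\mathcal E(\Sigma)$ is comparable to $\iint_{E\times E}e^2|y-w|^{-n}dy\,dw$. Write $R(y,w)=\int_0^1(\nabla\phi(y+\tau(w-y))-\nabla\phi(y))\cdot(w-y)\,d\tau$. Minkowski's inequality and a change of variables give
$$\int\frac{e(y,w)^2}{|y-w|^n}\,dw\le\Big(1+\int_0^1\tau^{1/2}d\tau\Big)^2V_\phi(y)\le4V_\phi(y). \tag{4.2}$$

We first construct functions whose zero extension has a jump in a derivative of order $m-1$. The construction averages polynomials, as in the Whitney-type extensions of Jonsson and Wallin [8].

**LEMMA 4.2.** *Let $\Sigma$ be a two-sided piece of $\partial D$. Let a non-zero $g\in H^{1/2}(\mathbb R^{n-1})$, $0\le g\le1$, vanish outside $E$ and satisfy*
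$$\iint\min\{g(y),g(w)\}^2\,\frac{e(y,w)^2}{|y-w|^n}\,dy\,dw<\infty. \tag{4.3}$$
*Then, for every integer $m>n/2$, (3.1) fails for a compactly supported function $u$, which can be chosen to vanish at any prescribed point.*

*Proof.* Let $j=m-1$. Let $\Lambda$ be the Lipschitz constant of $\phi$, and $q\geq1$ an integer with $2^{q-1}\ge L+\Lambda$. Let $\mu_k$ be a standard non-negative mollifier on $\mathbb R^{n-1}$ of radius $2^{-k-q}$. Define
$$p_y(z)=z_n-\phi(y)-\nabla\phi(y)\cdot(z'-y),\qquad U^k(z)=\int\mu_k(z'-y)\,g(y)\,p_y(z)^j\,dy .$$
Let $z\in\Pi_k$ and $|y-z'|,|w-z'|\le2^{1-k}$. Then $[p_y]_k(z)\le C2^{-k}$, so in particular $U^k\to0$ on $\Gamma$. The identity
$$p_y(z)-p_w(z)=R(y,w)+(\nabla\phi(w)-\nabla\phi(y))\cdot(z'-w)$$
gives $[p_y-p_w]_k(z)\le C2^{-k}e(y,w)$. Hence
$$[g(y)p_y^j-g(w)p_w^j]_k(z)\le C2^{-kj}\Theta(y,w),\qquad\Theta:=|g(y)-g(w)|+\min\{g(y),g(w)\}\,e(y,w).$$
Since
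$$(U^k-U^{k-1})(z)=\iint\mu_k(z'-y)\,\mu_{k-1}(z'-w)\big(g(y)p_y(z)^j-g(w)p_w(z)^j\big)\,dy\,dw,$$
the Cauchy–Schwarz inequality gives, for $z\in\Pi_k$,
$$[U^k-U^{k-1}]_k(z)^2\le C2^{-2kj}\,2^{2k(n-1)}\iint_{|y-z'|,\,|w-z'|\le2^{1-k}}\Theta^2\,dy\,dw .$$
For fixed $y$, the points $z\in\Pi_k$ with $|z'-y|\le2^{1-k}$ form a set of volume at most $C2^{-kn}$. Therefore
$$\sum_k2^{2km}\|[U^k-U^{k-1}]_k\|^2_{L_2(\Pi_k)}\le C\sum_k2^{kn}\iint_{|y-w|\le2^{2-k}}\Theta^2\le C\iint\frac{\Theta^2}{|y-w|^n}<\infty .$$
Thus Lemma 2.5 applies with $s=m$ and any $k_0\ge1$. Let $u$ be the resulting function. By (2.6), it vanishes at the prescribed point if $k_0$ is large.

Suppose that $u(z)\ne0$, and take $k$ from (2.6). Then $|z'-y|\le2^{-k-q}$ for some $y\in E$. If $z$ lies above $\Gamma$, then
$$L|z'-y|\le2^{-k-1}-\Lambda2^{-k-q}<z_n-\phi(y)\le C2^{-k_0}.$$
For large $k_0$ this gives $z\in\hat y+\mathcal C\subset D$. If $z$ lies below $\Gamma$, then similarly $z\in\hat y-\mathcal C$, so $z\notin\overline D$. Consequently $u=0$ on $\partial D$, and $1_Du$ equals $u$ above $\Gamma$ and zero below $\Gamma$.

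If $1_Du$ belonged to $H^m$, the traces of $\partial_n^j(1_Du)\in H^1$ from the two sides would agree, giving $\gamma\partial_n^ju=0$. But $\gamma\partial_n^ju^k=j!\,\mu_k*g$, and so $\gamma\partial_n^ju=j!\,g\ne0$. ∎

The main step is the converse, where nothing is known about $\partial D$ in advance.

**LEMMA 4.3.** *Let $D$ be open and $m>n/2$ an integer. If (3.1) fails, then $\partial D$ has a thick two-sided piece of class $H^{3/2}$.*

*Proof.* Let $u\in H^m$, $u=0$ on $\partial D$ and $1_Du\notin H^m$.

**Step (i).** For a.e. line $\ell$ parallel to a coordinate axis, $f=u|_\ell$ belongs to $H^m(\ell)\subset C^{m-1}(\ell)$. On such a line, a zero of $f$ of order $j\le m-1$ is isolated, so $1_D$ is constant on each side of it nearby. We call the zero a *crossing of order $j$* if the two constants differ.

Suppose that $\ell$ has no crossings. Let $P\subset\ell$ be the closed set where $f=f'=\dots=f^{(m-1)}=0$. On each component $I$ of $\ell\setminus P$, the function $1_Df$ equals either $f$ or $0$. Each $1_If$ belongs to $H^m(\ell)$, because the finite end points of $I$ lie in $P$. These functions are mutually orthogonal in $H^m(\ell)$. Hence $1_Df\in H^m(\ell)$ and $|(1_Df)^{(m)}|\le|f^{(m)}|$ a.e.

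If a.e. line in each coordinate direction had no crossings, Fubini's theorem would give $\partial_i^m(1_Du)\in L_2$ for all $i$, and then $1_Du\in H^m$ by the Fourier transform. So we may assume that this is not the case for the direction $e_n$. Let $Y_j$ be the set of $y\in\mathbb R^{n-1}$ for which $\{y\}\times\mathbb R$ has a crossing of order $j$. We fix the *least* $j\in\{1,\dots,m-1\}$ such that $Y_j$ is not a null set.

**Step (ii).** Apply Lemma 2.3(ii) with $s=m$. As $m-j\ge1$, we have $W\in H^{1/2}(\mathbb R^{n-1})$. Choose $M$ such that $Y_j\cap\{W<M\}$ is not null. Let $F'=\{W\le M\}$, and let $\tilde u$ correspond to $F'\times\mathbb R$. Then $\tilde u=u$ on $F'\times\mathbb R$, and $\rho=\partial_n^{j-1}\tilde u\in H^2\cap C^1$.

At every crossing of order $j$ over $F'$ we have $\rho=0$ and $\partial_n\rho\ne0$. Countably many cylinders from Lemma 2.4, of diameter less than $1$, cover these crossings. Hence for one of them, $Z=B'\times J$, with its function $\phi\in C_c^1\cap H^{3/2}$, the set
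$$A=\{y\in B':W(y)<M,\ \hat y\text{ is a crossing of order }j\}$$
is not null. In $Z$ we have $|\partial_n^j\tilde u|\ge c>0$. Consider the relatively closed subsets of $B'$,
$$T=\{y\in B'\cap F':\partial_n^i\tilde u(\hat y)=0\text{ for }i<j\},\qquad T_0=\{y\in T:\partial^\alpha\tilde u(\hat y)=0\text{ for }|\alpha|<j\}.$$
Clearly $A\subset T$.

We claim that $T\setminus T_0$ is null, and argue by induction on the number of horizontal derivatives in $\partial^\alpha$. Let $v=\partial^\beta\tilde u$ with $|\beta|\le j-2$, and suppose that $v(\hat y)=\partial_nv(\hat y)=0$ for a.e. $y\in T$. The gradient of the $C^1$ function $y\mapsto v(\hat y)$ vanishes a.e. on its zero set. Its components are $\partial_iv+\partial_nv\,\partial_i\phi$, so $\partial_iv(\hat y)=0$ a.e. on $T$ for $i<n$. This proves the claim.

**Step (iii).** Let $y\in T_0$, $z\in Z$ and $\tau:=|z_n-\phi(y)|>L|z'-y|$, where $L\ge1$. Taylor's formula at $\hat y$ and estimate (2.2) give
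$$|\tilde u(y,z_n)|\ge\frac{c}{j!}\tau^j,\qquad|\tilde u(z)-\tilde u(y,z_n)|\le C|z'-y|\,\tau^{j-1},\qquad|u(z)-\tilde u(z)|\le C|z'-y|^j,$$
with $C$ independent of $y$, $z$ and $L$. So we can fix $L$ such that
$$u(z)\ne0\quad\text{if }z\in Z,\ y\in T_0\text{ and }|z_n-\phi(y)|>L|z'-y|. \tag{4.4}$$

Choose $y_0\in A\cap T_0$ that is a density point of $\{W<M\}$. Take $h$ so small that, for $\mathcal C=\{L|z'|<z_n<2h\}$, the closures of $\hat y_0\pm\mathcal C$ lie in $Z$. Then take $r>0$ so small that
$$y\in B',\qquad\hat y\pm\mathcal C\subset Z,\qquad\hat y\pm he_n\in\hat y_0\pm\mathcal C\qquad\text{whenever }|y-y_0|\le r .$$
Let $E=\{y\in T_0:|y-y_0|\le r\}$. By (4.4), the cones $\hat y\pm\mathcal C$, $y\in E$, do not meet $\partial D$. So each of them lies either in $D$ or outside $\overline D$. Since $\hat y_0$ is a crossing, exactly one of $\hat y_0\pm\mathcal C$ lies in $D$. After a reflection we may assume that it is the upper one. Then
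$$\hat y+he_n\in D,\qquad\hat y-he_n\notin\overline D\qquad\text{whenever }|y-y_0|\le r. \tag{4.5}$$
This implies (4.1). Thus $\{\hat y:y\in E\}$ is a two-sided piece of class $H^{3/2}$.

**Step (iv).** It remains to prove thickness. Let $y\in F'$ with $|y-y_0|<r$ be such that $u(y,\cdot)\in H^m(\mathbb R)$. On the segment joining $\hat y-he_n$ to $\hat y+he_n$, the function $u=\tilde u$ has a non-vanishing $j$-th derivative. It therefore has finitely many zeros there, all of order at most $j$. By (4.5), one of them is a crossing.

By the minimality of $j$, for a.e. such $y$ this crossing has order exactly $j$. It is then a zero of $\rho$ in $Z$, so it coincides with $\hat y$, and $y\in T$. By Step (ii), a.e. point of $F'\cap B(y_0,r)$ thus belongs to $E$.

Take $\zeta\in C_c^\infty(B(y_0,r))$ with $\zeta(y_0)>0$. The function
$$g=\zeta\,(M-\min\{W,M\})$$
belongs to $H^{1/2}(\mathbb R^{n-1})$ and vanishes a.e. outside $E$. It is non-zero because $y_0$ is a density point of $\{W<M\}$. ∎

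### 4.2. Characterization of the sharp Markov sets

**THEOREM 4.4.** *Let $n\ge2$, let $X$ be a local field of order $m>n/2$, and let $D\subset\mathbb R^n$ be any open set. The following statements are equivalent.*

*(i) $X$ is not sharp Markov at $D$.*

*(ii) There is $u\in H^m$ with $u=0$ on $\partial D$ and $1_Du\notin H^m$.*

*(iii) $\partial D$ has a thick two-sided piece of class $H^{3/2}$.*

*(iv) $\partial D$ has a thick two-sided piece of finite energy.*

*In particular, all local fields on $\mathbb R^n$, of all orders, are sharp Markov at the same open sets.*

*Proof.* Lemma 3.3 gives (i)⇒(ii), and Lemma 4.3 gives (ii)⇒(iii). If $\phi\in H^{3/2}(\mathbb R^{n-1})$, then $V_\phi$ is integrable, so (4.2) gives (iii)⇒(iv). Assume (iv), and replace the function $g$ of Definition 4.1 by $\min\{|g|,1\}$. Then (4.3) holds, and Lemmas 4.2 and 3.3 give (i). ∎

Let us say that a hyperplane $P\ni x$ is *tangent* to $\partial D$ at $x\in\partial D$ if $\operatorname{dist}(z,P)=o(|z-x|)$ as $z\to x$, $z\in\partial D$.

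**COROLLARY 4.5.** *Suppose that the set of points where $\partial D$ has a tangent hyperplane meets each Lipschitz graph of class $H^{3/2}$ in a set of zero surface measure. Then every local field is sharp Markov at $D$.*

*Proof.* Otherwise there is a piece $\Sigma$ as in Theorem 4.4(iii), and its projection $E$ has positive measure. By (4.1), the points $z\in\partial D$ near $\Sigma$ satisfy $|z_n-\phi(z')|\le(L+\Lambda)\operatorname{dist}(z',E)$, where $\Lambda$ is the Lipschitz constant of $\phi$. Hence $\partial D$ has a tangent hyperplane at $\hat y$ whenever $y$ is a density point of $E$ at which $\phi$ is differentiable. This contradicts the hypothesis. ∎

For the domain above a Lipschitz graph the criterion takes a simpler form. The necessity part below is the argument of Filonov [7], as presented in [5]. The corollary shows that this argument, used there to construct examples, detects every sharp Markov domain of this type.

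**COROLLARY 4.6.** *Let $D=\{z_n>\phi(z')\}$ with $\phi$ Lipschitz. A local field fails to be sharp Markov at $D$ if and only if*
$$\int_{\mathbb R^{n-1}}g^2\,V_\phi\,dy<\infty\quad\text{for some non-zero }g\in H^{1/2}(\mathbb R^{n-1}). \tag{4.6}$$

*Proof.* Assume (4.6). After truncation and multiplication by a cut-off function, $0\le g\le1$ and $g$ has compact support. Every compact part of the graph is a two-sided piece, and (4.2) implies (4.3). So Lemmas 4.2 and 3.3 apply.

Conversely, take $u$ from Theorem 4.4(ii). If $\gamma\partial^\alpha u=0$ for all $|\alpha|<m$, integration by parts gives $1_Du\in H^m$. Hence there is a derivative $v=\partial^\beta u\in H^2$ with $\gamma v=0$ and $\gamma\nabla v\ne0$. Put $g=\gamma\partial_nv$. Differentiating $\gamma v=0$, we get $\gamma\partial_iv=-g\,\partial_i\phi$ for $i<n$. Thus $g\ne0$, and both $g$ and $g\nabla\phi$ belong to $H^{1/2}(\mathbb R^{n-1})$. Now (4.6) follows from
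$$|g(y)|\,|\nabla\phi(w)-\nabla\phi(y)|\le|(g\nabla\phi)(w)-(g\nabla\phi)(y)|+\|\nabla\phi\|_\infty|g(w)-g(y)|.\qquad∎$$

## 5. Sharp and germ σ-fields of arbitrary closed sets

Let now $s>n/2$ be real, and let $\mathcal H=H^s$ with any equivalent inner product. The Matérn field of order $s$ is an example. The germ $\sigma$-field of a closed set $K$ is generated by $\bigcap_\varepsilon\mathcal L(K_\varepsilon)$, whose orthogonal complement is the closure of $C_c^\infty(\mathbb R^n\setminus K)$. Hence, see [12, 14], $\mathcal F(K)=\mathcal F^+(K)$ if and only if
$$C_c^\infty(\mathbb R^n\setminus K)\ \text{ is dense in }\ \{u\in H^s:u|_K=0\}, \tag{5.1}$$
that is, $K$ is a set of synthesis for the algebra $H^s$. Sets of zero surface measure are no longer negligible for this question, so the criterion is stated in terms of capacities.

**DEFINITION 5.1.** The *deviation set* of a closed set $K$ from a Lipschitz graph $\Gamma$ is the open set
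$$G(K,\Gamma)=\bigcup_{z\in K\setminus\Gamma}B\big(z,\tfrac12\operatorname{dist}(z,\Gamma)\big).$$

**THEOREM 5.2.** *Let $n=2$ or $3$, let $s>n/2$, and let $K\subset\mathbb R^n$ be any closed set. The following statements are equivalent.*

*(i) $\mathcal F(K)\ne\mathcal F^+(K)$.*

*(ii) There are a number $\sigma\in\{s-1,s-2,\dots\}$ with $\sigma>\frac12$, a Lipschitz graph $\Gamma$ of class $H^{\sigma+1/2}$, and a point at which $G(K,\Gamma)$ is $\sigma$-thin but $K$ is not.*

*(iii) There are such a number $\sigma$, a Lipschitz graph $\Gamma$ of class $H^{\sigma+1/2}$, and a ball $B$ with*
$$\operatorname{cap}_\sigma\big(G(K,\Gamma)\cap B\big)<\operatorname{cap}_\sigma(K\cap B). \tag{5.2}$$

*The implications (ii)⇒(iii)⇒(i) hold for all $n\ge2$.*

*Proof.* **(i)⇒(ii).** Take $u\in H^s$ that vanishes on $K$ but is not in the closure of $C_c^\infty(\mathbb R^n\setminus K)$. Let $j$ be the least order of a derivative violating the condition in (P5), and put $\sigma=s-j$. Then $1\le j<s$. For some $v=\partial^\beta u\in H^{\sigma+1}$ with $|\beta|=j-1$, we have $v^*=0$ $(\sigma+1)$-q.e. on $K$, and the set
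$$A=\{x\in K:v^*(x)=0,\ (\nabla v)^*(x)\ne0\}$$
satisfies $\operatorname{cap}_\sigma A>0$.

Apply Lemma 2.3(i) to $u$ and $j$. Each set $A\cap\{W\le M\}$ lies in the $C^1$ hypersurface $\{\partial^\beta\tilde u=0,\ \nabla\partial^\beta\tilde u\ne0\}$, and $W<\infty$ $\sigma$-q.e. By (P4), $\sigma>\frac12$. Since $n\le3$, it follows that $\sigma+1>n/2$. So $v$ is continuous and vanishes at *every* point of $K$. This is the only place where the dimension is used.

Now apply Lemma 2.3(i) to $v$, with $\sigma+1$ and $1$ in place of $s$ and $j$, and let $W\in H^\sigma$ denote the new function. By (P3) there is $x\in A$ such that $W(x)<\infty$, $K$ is not $\sigma$-thin at $x$, and the complement of $F=\{W\le W(x)+1\}$ is $\sigma$-thin at $x$. The function $\tilde v\in H^{\sigma+1}\cap C^1$ corresponding to $F$ satisfies $\tilde v(x)=0$ and $\nabla\tilde v(x)\ne0$. By Lemma 2.4, after a permutation of the coordinates, its zero set coincides near $x$ with a Lipschitz graph $\Gamma$ of class $H^{\sigma+1/2}$. For $z\in K$ sufficiently close to $x$, estimate (2.2) gives
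$$\operatorname{dist}(z,\Gamma)\le C|\tilde v(z)|=C|\tilde v(z)-v(z)|\le\operatorname{dist}(z,F).$$
So the ball of Definition 5.1 centred at such a point $z$ does not meet $F$. Since $x\in\Gamma$, a ball of Definition 5.1 can meet $B(x,r)$ only if its centre lies in $B(x,2r)$. Hence $G(K,\Gamma)\cap B(x,r)\subset\mathbb R^n\setminus F$ for small $r$, and $G(K,\Gamma)$ is $\sigma$-thin at $x$.

**(ii)⇒(iii).** If $\sigma\le n/2$, compare the integrals (2.1) for the two sets. If $\sigma>n/2$, a small ball about the point meets $K$ but not $G(K,\Gamma)$.

**(iii)⇒(i).** Write $G=G(K,\Gamma)$, and let $w$ be the equilibrium potential of $G\cap B$ from (P2). By (5.2) and (P1), the set $A=\{x\in K\cap B:w^*(x)<1\}$ has positive capacity. It does not meet $G$, and $K\setminus\Gamma\subset G$, so $A\subset\Gamma$.

Take $\vartheta\in C^\infty(\mathbb R)$ positive on $(-\infty,1)$ and zero on $[1,\infty)$. Take $\zeta\in C_c^\infty(\mathbb R^n)$ positive on $B$ and zero elsewhere. Composition with a smooth function vanishing at $0$ preserves $H^\sigma\cap L_\infty$ [15, Section 5.3]. Hence $g=\zeta\,\vartheta(w)$ belongs to $H^\sigma\cap L_\infty$. It vanishes a.e. on $G$, and $g^*>0$ on $A$.

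Let $j=s-\sigma$ and
$$U^k(z)=p^k(z)^j\,g_{k+2}(z),\qquad p^k(z):=z_n-\phi_k(z').$$
On $\Pi_k$ we have $[p^k]_k+[p^{k-1}]_k\le C2^{-k}$ and $[g_{k+2}]_k\le C$. Therefore $U^k\to0$ on $\Gamma$, and
$$[U^k-U^{k-1}]_k(z)\le C2^{-kj}\big([\delta_{k+2}g]_k(z)+2^k[\delta_k\phi]_k(z')\big),\qquad z\in\Pi_k .$$
The vertical sections of $\Pi_k$ have length at most $C2^{-k}$. By Lemma 2.1(i), the norm of the right-hand side in $L_2(\Pi_k)$ is at most
$$2^{-kj}\big(2^{-k\sigma}+2^{k}\,2^{-k/2}\,2^{-k(\sigma+1/2)}\big)c_k=2\cdot2^{-ks}c_k .$$
Let $u\in H^s$ be given by Lemma 2.5. If $z\in K$ and $\operatorname{dist}(z,\Gamma)>2^{-k-1}$, then $B(z,2^{-k-2})\subset G$, so $U^k(z)=0$. By (2.6), $u=0$ on $K$.

For $x\in A$,
$$\partial_n^ju^k(x)=\sum_{i=0}^j\binom ji\frac{j!}{i!}\,p^k(x)^i\,\partial_n^ig_{k+2}(x).$$
The terms with $i\ge1$ are bounded by a constant times the mean of $|g-g^*(x)|$ over $B(x,2^{-k-2})$, which tends to zero. Hence $\partial_n^ju^k(x)\to j!\,g^*(x)$. By (P1), $(\partial_n^ju)^*>0$ $\sigma$-q.e. on $A$. So (5.1) fails by (P5). ∎

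**COROLLARY 5.3.** *If $n=2$ and $1<s\le\frac32$, then $\mathcal F(K)=\mathcal F^+(K)$ for every closed set $K$. For the Whittle field, $\mathcal F(K)=\mathcal F^+(K)$ if and only if, for every Lipschitz graph $\Gamma$ of class $H^{3/2}$, the set $K$ is $1$-thin at each point at which $G(K,\Gamma)$ is $1$-thin.*

*Proof.* In the first case there is no admissible $\sigma$ in Theorem 5.2. In the second, the only one is $\sigma=1$. ∎

## APPENDIX

The following family of planar domains shows the role of thickness. It is built from a lacunary series of the kind used in [5, 7]. Let
$$f(t)=\sum_{k\ge0}2^{-k/2}\cos2^kt,\qquad\Phi(t)=\sum_{k\ge0}2^{-3k/2}\sin2^kt .$$
For a compact set $E\subset\mathbb R$, take a smooth $\theta\ge0$ with zero set $E$ and with $\theta,\theta',\theta''$ bounded. Put $\phi=\theta\Phi\in C^{1,1/2}(\mathbb R)$ and $D_E=\{z_2>\phi(z_1)\}$. The boundary of $D_E$ contains $E\times\{0\}$.

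**LEMMA A.1.** *A local field is sharp Markov at $D_E$ if and only if $E$ supports no non-zero function from $H^{1/2}(\mathbb R)$. Both possibilities occur among nowhere dense sets $E$ of positive length.*

*Proof.* Take a complex Schwartz function $\psi$ such that $\int\psi(h)e^{i\xi h}dh$ is supported in $\frac12<\xi<2$ and equals $1$ at $\xi=1$. For all $t$ and $k\geq0$,
$$\int(f(t+h)-f(t))\,2^k\psi(2^kh)\,dh=\tfrac12\,2^{-k/2}e^{i2^kt}.$$
Since $\int|2^kh\,\psi(2^kh)|\,dh=C2^{-k}$, the Cauchy–Schwarz inequality gives
$$\int\frac{|f(t+h)-f(t)|^2}{h^2}\,|2^kh\,\psi(2^kh)|\,dh\ge c>0 .$$
The sum $\sum_k|2^kh\,\psi(2^kh)|$ is bounded in $h$. Summing over $k$, we get $V_\Phi(t)=\infty$ for every $t$. Further,
$$\phi'(t+h)-\phi'(t)=\theta(t)\big(f(t+h)-f(t)\big)+O(\min\{|h|,1\})$$
uniformly in $t$. Thus $V_\phi$ is bounded on $E$ and infinite outside $E$. The first claim follows from Corollary 4.6.

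Countable sets have zero capacity for $H^{1/2}(\mathbb R)$. So there is $w\in H^{1/2}(\mathbb R)$ with $\|w\|_2<1$ and $w\ge1$ a.e. on an open set $O\supset\mathbb Q$. The nowhere dense set $[0,1]\setminus O$ supports the function $\zeta\,(1-\min\{w,1\})$, which is non-zero for a suitable $\zeta\in C_c^\infty(0,1)$.

For the other possibility, divide $[0,1]$, for each $i\ge1$, into intervals $I$ of length $8^{-i}$. Remove from each $I$ an open subinterval of relative length $4^{-i}$. The set $E$ left after all these removals is nowhere dense and has length at least $\frac23$. If $g$ vanishes outside $E$, comparison with the removed subinterval gives
$$\int_Ig^2\,dy\le2^{-i}\iint_{I\times I}\frac{|g(y)-g(w)|^2}{|y-w|^2}\,dy\,dw .$$
Summing over $I$ and letting $i\to\infty$, we obtain $g=0$ whenever $g\in H^{1/2}(\mathbb R)$. ∎
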